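\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Asymptotic formulas for the moments of the shifted-prime divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be nonzero integers, and let $\omega_a^*(n)$ count the primes $p>a$ with $(p-a)\mid n$. For every real $s>1$, we obtain asymptotic formulas with explicit constants for the $s$th moment of $\omega_a^*$ over the shifted primes $p-b$ and over the natural numbers. When $s$ is an integer, the relative error is $O((\log x)^{-1+\eps})$. This proves conjectures of Fan, of Fan and Pomerance, and of Murty and Murty. The Elliott--Halberstam conjecture is not assumed. In its place we use a recent theorem of Hughes.
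\end{abstract}
\maketitle

\section{Introduction}
For $a\in\Z\setminus\{0\}$ and $n\in\N$, put
\[\omega_a^*(n):=\#\{t\mid n: t+a\text{ is prime}\}.\]
The function $\omega^*=\omega_1^*$ was introduced by Prachar \cite{Pra}, who also began the study of its moments
\[M_k(x):=\frac1x\sum_{n\le x}\omega^*(n)^k.\]
The first moment is $\log\log x+O(1)$. Murty and Murty \cite{MM} proved $M_2(x)\ll\log x$ and conjectured that $M_2(x)/\log x$ has a positive limit, and Ding \cite{Din} supplied the matching lower bound. Fan and Pomerance \cite{FP} found the order of $M_3(x)$ and conjectured that
\begin{equation}\label{eq:FP}
M_k(x)\sim C_k(\log x)^{2^k-k-1}\qquad(k=2,3,\dots).
\end{equation}
Fan \cite[Conjecture 4.1]{Fan} predicted that $C_2=\zeta(2)^2\zeta(3)/\zeta(6)$. Gabdullin \cite{Gab} showed that \eqref{eq:FP} gives the right order of magnitude for every $k$; see also Gou \cite{Gou}. Most recently, Ding and Fan \cite{DF} deduced \eqref{eq:FP} from the Elliott--Halberstam conjecture.

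The corresponding problem over shifted primes was raised by Fan. Assuming that $2\mid a$ or $2\nmid b$, he proved \cite[Theorem 2.4]{Fan} that
\begin{equation}\label{eq:Fan}
\frac1{\pi(x)}\sum_{b<p\le x}\omega_a^*(p-b)^2\asymp\log x,
\end{equation}
and he conjectured that for each $k\ge2$ there is a constant $c_k(a,b)>0$ with
\begin{equation}\label{eq:conj}
\frac1{\pi(x)}\sum_{b<p\le x}\omega_a^*(p-b)^k\sim c_k(a,b)(\log x)^{2^k-k-1}.
\end{equation}

We shall prove both \eqref{eq:FP} and \eqref{eq:conj}. In Section \ref{S:model}, we compare the shifted primes with a multiplicative model. The deep input here is Theorem 12 of the preprint of Hughes \cite{Hug}, which builds on the determinant method of OpenAI \cite{OAI} and of L\"u, Wang and Wu \cite{LWW}. We quote it as Proposition \ref{prop:H}, and both of our theorems depend on it.

In Section \ref{S:int}, we treat the integer moments. Theorem \ref{thm:int} gives \eqref{eq:FP} and \eqref{eq:conj} with explicit constants and with relative error $O((\log x)^{-1+\eps})$. In particular, the left side of \eqref{eq:Fan} equals
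\[c_2(a,b)\log x+O((\log x)^\eps).\]

In Section \ref{S:real}, we show that both asymptotic formulas hold for every \emph{real} exponent greater than $1$ (Theorem \ref{thm:real}). They fail for the remaining positive exponents. We end with a few remarks on what is left open.

\medskip
\noindent{\bf Notation.} The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. The functions $\pi,\varphi,\tau,\omega,\Lambda$ have their usual meanings, $[t_1,\dots,t_k]$ is the least common multiple, and $1_X$ is the indicator of $X$. We put
\[\Lambda_w(n):=\prod_{p\le w}\frac{p}{p-1}1_{p\nmid n}.\]
Throughout, $x$ is large, $L:=\log x$, and $\eps>0$ is small and fixed. Implied constants may depend on all fixed parameters, except that the constant in an exponent $O(\eps)$ depends only on the order of the moment.

\section{A multiplicative model for the shifted primes}\label{S:model}
For $c\in\Z\setminus\{0\}$ and integers $v\ge0$, let
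\[\rho_{c,p}(v):=\frac p{p-1}\cdot\begin{cases}1_{v=0}&\text{if }p\mid c,\\ 1-1_{v=0}/(p-1)&\text{if }p\nmid c,\end{cases}
\qquad\rho_c(n):=\prod_p\rho_{c,p}(v_p(n)).\]
Thus $\rho_c(n)$ is the singular series of the pair $X$, $nX+c$, and $\rho_c(n)\ll n/\varphi(n)$. We define three bounded functions on $\N$ by
\[P_c(n):=1_{n+c\text{ is prime}},\qquad m_c(n):=\frac{\rho_c(n)}{\log(n+1)},\qquad\Delta_c:=P_c-m_c.\]
Then $\omega_a^*(n)=\sum_{t\mid n}P_a(t)$, and our model for it is $\omega^\sharp(n):=\sum_{t\mid n}m_a(t)$.

The following is the second estimate of \cite[Theorem 12]{Hug}, with $\vartheta=1/2-2\kappa$ and $\xi(p)=p^{i\theta}$ in the notation used there.

\begin{prop}[Hughes]\label{prop:H}
Fix $c\in\Z\setminus\{0\}$, $d\ge2$, $0<\kappa<1/6$ and $A>0$. For large $y$ put $\ell=\log y$, and define the \emph{bands}
\[\mathcal B_j=\{p:(8d)^{j-1}\ell^\kappa<\log p\le d(8d)^{j-1}\ell^\kappa\}\]
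for those $j\ge1$ with $d(8d)^{j-1}\ell^\kappa\le\ell^{1/2-2\kappa}$. There are constants $K\in\N$ and $B_0>0$ with the following property. If $\cT$ is a set of $K$ indices, and $\mathcal A_\cT$ is the set of products of one prime from each $\mathcal B_j$ with $j\in\cT$, then
\[\sum_{h\ge1}\Bigg|\sum_{\substack{r\in\mathcal A_\cT\\ y<rh+c\le2y}}r^{i\theta}(\Lambda-\Lambda_w)(rh+c)\Bigg|\ll\frac y{\ell^A}\]
uniformly in $\cT$, $\theta\in\mathbb R$ and $\ell^{B_0}\le w\le\exp(\ell^{1-\kappa})$.
\end{prop}

We recast this as follows. The function $\Delta_c(qu)$ cancels as $u$ runs over a certain set, and the complement of that set is small enough to be handled by a sieve.

\begin{lem}\label{lem:mark}
Fix $c\in\Z\setminus\{0\}$ and $\eps,A,C,z>0$. There is a $\kappa>0$ such that for every large $y$, with $\ell=\log y$, one can find a set $\cP_y$ of primes in $(\exp(\ell^\kappa),\exp(\ell^{1/2-2\kappa})]$ and a set $\cM_y\subseteq\N$ with the following properties.

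{\rm(i)} There is a family of at most $\ell^\eps$ sets $\cQ\subseteq\cP_y$, each satisfying
\[\sum_{p\in\cQ,\,p\le U}\frac1p\ge\frac12\log\log U-\eps\log\ell\qquad(3\le U\le y^2),\]
such that for every $u\notin\cM_y$, some $\cQ$ contains no prime factor of $u$.

{\rm(ii)} We have
\[\sum_{q\ge1}\tau(q)^C\sup_{g,I}\Bigg|\sum_{\substack{u\in I\cap\cM_y\\ y<qu+c\le2y}}g(u)\Delta_c(qu)\Bigg|\ll\frac y{\ell^A}.\]
Here $I$ runs over intervals, and $g$ runs over the functions such that $|g|\le\tau^C$ and $g(pu)=zg(u)$ whenever $p\in\cP_y$ and $p\nmid u$.
\end{lem}
\begin{proof}
Take $\kappa$ small and $d$ large in terms of $\eps$. Apply Proposition \ref{prop:H} with an exponent $A'$ that is large in terms of $A$ and $C$, and take $w=\ell^{B_0+A'+4}$. Let $\cP_y$ be the union of the bands, and let $\cM_y$ consist of the integers having prime factors in at least $K$ bands.

For (i), let $\cQ$ run over the unions of all but $K-1$ bands. There are $O((\log\ell)^K)$ of these. By Mertens' theorem, each band has reciprocal sum $\log d+O(\ell^{-\kappa})$. Counting the bands below $U$ gives
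\[\sum_{p\in\cQ,\,p\le U}\frac1p\ge\frac{\log d}{\log8d}\Big(\min\big(\log\log U,(\tfrac12-2\kappa)\log\ell\big)-\kappa\log\ell\Big)-O(1).\]
Since $\log\log U\le\log\ell+1$, this proves (i).

For (ii), we first show that
\begin{equation}\label{eq:Sh}
\sum_hS_\cT(h)\ll y\ell^{1-A'},\qquad\text{where}\quad S_\cT(h):=\max_I\Bigg|\sum_{\substack{r\in\mathcal A_\cT\cap I\\ y<rh+c\le2y}}\Delta_c(rh)\Bigg|.
\end{equation}
By partial summation we may replace $\Delta_c(n)$ by $\Lambda(n+c)-\rho_c(n)$, as the higher prime powers contribute at most $y^{1/2+o(1)}$. We split this into $(\Lambda-\Lambda_w)(n+c)$ and $\Lambda_w(n+c)-\rho_c(n)$.

For an integer $1\le V\le3y$, consider the even continuous function that equals $1$ on $[0,\log V]$, vanishes beyond $\log(V+1)$, and is linear in between. Its value at $\log r$ is $1_{r\le V}$. Its Fourier transform is $\ll\min(\ell,|\theta|^{-1},y\theta^{-2})$, a majorant which is independent of $V$ and has integral $O(\ell)$. Hence the maximum over $I$ may be inserted in Proposition \ref{prop:H} at the cost of a factor $\ell$. This deals with the first part.

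For the second part, fix $h$ and all prime factors of $r$ but the largest one, $p$, and put $v=rh/p$. Then $p$ runs over the primes of an interval in $[1,3y/v]$, and we may assume $3y/v\ge\exp(\ell^\kappa)$. The fundamental lemma of the sieve and the Bombieri--Vinogradov theorem \cite[Lemma 6.3, Theorem 17.1]{IK} give
\[\sum_p\bigg(\Lambda_w(vp+c)-\prod_{p'\le w}\rho_{c,p'}(v_{p'}(v))\bigg)\ll\frac yv\,\ell^{-A'-2}.\]
Indeed, both terms vanish if $(v,c)>1$ or $2\nmid vc$, and otherwise we sift one reduced class modulo each prime $p'\le w$ with $p'\nmid vc$. The product differs from $\rho_c(vp)$ by $O(\ell^2/w)$. Summing over $h$ and $r/p$ proves \eqref{eq:Sh}.

Next we use an identity from \cite[Lemma 14]{Hug}. Let $\omega_j(v)$ count the primes of $\mathcal B_j$ dividing $v$, and put
\[\psi_\cT(v):=\prod_{j\in\cT}\frac1{1+\omega_j(v)}\prod_{j\notin\cT,\ j<\max\cT}1_{\omega_j(v)=0}.\]
If $p^2\nmid u$ for all $p\in\cP_y$, then
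\[1_{\cM_y}(u)g(u)=z^K\sum_{|\cT|=K}\ \sum_{rv=u,\ r\in\mathcal A_\cT}\psi_\cT(v)g(v).\]
Indeed, only the set $\cT$ of the first $K$ bands meeting $u$ contributes, and it has $\prod_{j\in\cT}\omega_j(u)$ equal terms. For the other $u$, both sides are $O(\tau(u)^{C+1})$, so these $u$ contribute $O(y\ell^{O(1)}\exp(-\ell^\kappa))$ to (ii). On writing $h=qv$, we see that the rest is
\[\ll\sum_\cT\sum_{h\le3y}\tau(h)^{2C+1}S_\cT(h).\]
Now (ii) follows from \eqref{eq:Sh}, the trivial bound $S_\cT(h)\ll y/h$, and Cauchy--Schwarz.
\end{proof}

For integers without small prime factors, the same model can be justified by classical means and with no restriction on the factorization of $u$. From now on, $Z:=\exp(L^{1-\eps})$.

\begin{lem}\label{lem:rough}
For any fixed $b\in\Z\setminus\{0\}$ and $A,C>0$, we have
\[\sum_{q\le x\exp(-L^\eps)}\tau(q)^C\bigg|\sum_{u\le x/q}\big(\Lambda_Z(qu+b)-\rho_b(qu)\big)\bigg|\ll\frac x{L^A}.\]
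\end{lem}
\begin{proof}
Let $A'$ be large, and put $w=L^{A'+2}$, $U=x/q$ and $h(q)=1_{(q,b)=1}q/\varphi(q)$. For $p\nmid q$, the factor $\rho_{b,p}(v_p(qu))$ has mean $1$ in $u$, and it changes by $O(1/p)$ according as $p\mid u$ or not. Hence $\rho_b(qu)=h(q)\sum_{e\mid u}\gamma_q(e)$, where $\gamma_q(e)\ll e^{-1/2}$ and $\sum_e\gamma_q(e)/e=1$. It follows that
\[\sum_{u\le U}\rho_b(qu)=h(q)U+O(UL^{-A'}).\]
By the fundamental lemma, the same formula holds for $\Lambda_w(qu+b)$, and also for $\Lambda_Z(qu+b)$ if $q\le\sqrt x$. By Cauchy--Schwarz, it therefore suffices to show that
\[\sum_{Q<q\le2Q}\bigg|\sum_{u\le x/q}(\Lambda_Z-\Lambda_w)(qu+b)\bigg|^2\ll\frac{x^2}{QL^{A'}}\qquad(\sqrt x\le Q\le x\exp(-L^\eps)).\]

Expand the square. The diagonal is $O(xL^2)$, which is acceptable. For fixed $u\ne u'$, the variable $q$ runs over an interval $I$. For $w_1,w_2\in\{w,Z\}$, the fundamental lemma gives
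\[\sum_{q\in I}\Lambda_{w_1}(qu+b)\Lambda_{w_2}(qu'+b)=|I|\prod_p\sigma_p+O(QL^{-A'}),\]
where $\sigma_p$ is the local mean modulo $p$. The product over $p\le w$ is $O(L)$ and is independent of $w_1,w_2$. For $p>w$ we have $\sigma_p=1+O(1/p)$, and $\sigma_p=1+O(1/p^2)$ unless $p\mid uu'(u-u')$. So the product over $p>w$ is $1+O(L/w)$, and the four main terms cancel up to $O(QL^{-A'})$.
\end{proof}

\section{Integer moments over shifted primes and over natural numbers}\label{S:int}
Fix $a,b\in\Z\setminus\{0\}$ and an integer $k\ge0$, and let $\cK=\{1,\dots,k\}$. We parametrize divisors as in \cite{Gab,DF}. Given $t_0\in\N$ and divisors $t_1,\dots,t_k$ of $t_0$, define $u_S\in\N$ for $S\subseteq\cK$ by
\[v_p(u_S)=\#\big\{1\le j\le v_p(t_0):\{i\in\cK:p^j\mid t_i\}=S\big\}.\]
This is a bijection onto the tuples $\bu=(u_S)$ such that $(u_S,u_T)=1$ whenever neither of $S,T$ contains the other. Let $\chi(\bu)$ be the indicator of that condition. We have $u_\emptyset=t_0/[t_1,\dots,t_k]$.

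We treat three sums at once. Each has a family $\cS$ of variables and a set $\cF$ of primality conditions:
\[\begin{array}{llll}
\text{(N)}&\sum_{n\le x}\omega_a^*(n)^k,&\cS=2^\cK,&\cF=\cK;\\[2pt]
\text{(P)}&\sum_{n\le x}P_b(n)\omega_a^*(n)^k,&\cS=2^\cK,&\cF=\cK\cup\{0\};\\[2pt]
\text{(L)}&N_k(x),&\cS=2^\cK\setminus\{\emptyset\},&\cF=\cK.
\end{array}\]
Here $N_k(x)$ counts the tuples of primes $p_i>a$ with $[p_1-a,\dots,p_k-a]\le x$. Put $c_0=b$ and $\cS_0=\cS$, and for $i\ge1$ put $c_i=a$ and $\cS_i=\{S\in\cS:i\in S\}$. Then each of the three sums equals
\begin{equation}\label{eq:sum}
\sum_{\bu\in\N^\cS,\ t_0\le x}\chi(\bu)\prod_{i\in\cF}P_{c_i}(t_i),\qquad\text{where}\quad t_i=\prod_{S\in\cS_i}u_S.
\end{equation}
We call $\bu$ \emph{separated} if the numbers $t_i+c_i$ with $i\in\cF$ are distinct.

A \emph{box} $B$ is a set of the form $2^{\lambda_S-1}\le u_S<2^{\lambda_S}$ $(S\in\cS)$, with $\lambda_S\in\N$, that meets the region $t_0\le x$. We write $\ell_i=\sum_{S\in\cS_i}\lambda_S$, so that $\log(t_i+1)\asymp\ell_i$ on $B$. For use in Section \ref{S:real}, we carry a weight
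\[f(n):=z^{\omega(n,H)},\qquad\omega(n,H):=\#\{p\mid n:\log p\le H\},\]
where $0<z\le1$ is fixed and $H\ge1$. The expected contribution of $B$ is then
\[W(B):=2^{\ell_0}\prod_{i\in\cF}\frac1{\ell_i}\prod_{S\in\cS}\min(\lambda_S,H)^{z-1}.\]

Our upper bounds come from Pollack's theorem \cite[Theorem 1.1]{Pol}, in the following form. Let $h$ be multiplicative with $0\le h\le\tau^C$, and let $\mathcal N$ be a set of positive integers up to $U\ge2$ avoiding $\nu(p)\le C$ nonzero classes modulo each $p\le U$. Then
\begin{equation}\label{eq:Pol}
\sum_{n\in\mathcal N}h(n)\ll_C\frac U{\log U}\exp\bigg(\sum_{p\le U}\frac{h(p)-\nu(p)}p\bigg).
\end{equation}
Put $V=\prod_{p\le Z}(1-1/p)\asymp L^{-1+\eps}$, so that $V\Lambda_Z$ is the indicator of the integers with no prime factor up to $Z$. It is convenient to work with the bounded majorant
\[Q_c(t):=P_c(t)+m_c(t)+V\Lambda_Z(t+c).\]

\begin{lem}\label{lem:sieve}
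Let $B$ be a box and $\mathcal U\subseteq\cS$. For each $S\in\mathcal U$, let $\cM_{y_S}$ be a set given by Lemma \ref{lem:mark}, where $2^{\lambda_S/2}\le y_S\le x^2$. Then
\[\sum_{\substack{\bu\in B\text{ separated}\\ u_S\notin\cM_{y_S}\ (S\in\mathcal U)}}f(t_0)\prod_{i\in\cF}Q_{c_i}(t_i)\ll L^{O(\eps)}W(B)\prod_{S\in\mathcal U}\lambda_S^{-z/2}.\]
\end{lem}
\begin{proof}
Expand each $Q_{c_i}$ into its three terms. A factor $m_{c_i}(t_i)$ is $O(\ell_i^{-1}\log L)$, and the other factors are sieve conditions. We sum over the variables one at a time, in decreasing order of $\lambda_S$. We use each sieve condition when we reach the first variable occurring in its $t_i$. For that variable, $\lambda_S\asymp\ell_i$.

Consider the step for $u=u_S$, and let $v$ be the product of the later variables. Say there are $j$ conditions at this step. They concern linear forms $v_iu+c_i$. We have $f(uv)=f(v)h(u)$, where $h\le1$ is multiplicative, with $h(p)=z$ if $\log p\le H$ and $p\nmid v$, and $h(p)=1$ otherwise. It suffices to show that the sum of $h(u)$ under these conditions is
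\begin{equation}\label{eq:step}
\ll L^{O(\eps)}2^{\lambda_S}\lambda_S^{-j}\min(\lambda_S,H)^{z-1},
\end{equation}
with an extra factor $\lambda_S^{-z/2}$ if $S\in\mathcal U$.

We may assume that $\lambda_S$ is large. Then the values of the forms are positive and have no prime factor up to $\min(2^{\lambda_S/2},Z)$. If $v_ic_{i'}=v_{i'}c_i$ for some $i\ne i'$, then $c_{i'}(v_iu+c_i)=c_i(v_{i'}u+c_{i'})$. The two values are coprime to $ab$, so they would be equal, which is excluded. Thus the product of all $v_ic_i$ and all $v_ic_{i'}-v_{i'}c_i$ is a nonzero integer $D$ with $|D|\le x^{O(1)}$.

It follows that $u$ avoids $j$ nonzero classes modulo each $p\le\min(2^{\lambda_S/2},Z)$ with $p\nmid D$. Since $\sum_{p\mid vD}1/p\le\log\log L+O(1)$, the bound \eqref{eq:step} follows from \eqref{eq:Pol}. If $S\in\mathcal U$, we also make $h$ vanish on the primes of a set $\cQ$ from Lemma \ref{lem:mark}(i) and sum over $\cQ$. This gains $L^{O(\eps)}\lambda_S^{-z/2}$.
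\end{proof}

We now substitute $P=m+\Delta$ in \eqref{eq:sum}. For $E\subseteq\cF$, let
\[\Sigma_E(B):=\sum_{\bu\in B\text{ separated}}\chi(\bu)f(t_0)\prod_{i\in E}\Delta_{c_i}(t_i)\prod_{i\in\cF\setminus E}m_{c_i}(t_i),\]
where each of $t_0,\dots,t_k$ may in addition be restricted to an interval. We say that $S\in\cS$ is \emph{free} for $E$ if $S\in\cS_i$ for exactly one $i\in E$. Every free variable gives a saving of its own. The idea of saving more than once comes from the proof of \cite[Theorem 2]{Hug}.

\begin{prop}\label{prop:free}
If $z=1$ or $H\ge\sqrt L$, then
\[\Sigma_E(B)\ll L^{O(\eps)}W(B)\prod_{S\text{ free}}\lambda_S^{-z/2}.\]
\end{prop}
\begin{proof}
Let $\mathcal U$ consist of the free $S$ with $\lambda_S\ge L^\eps$. The other free sets affect the claim only by $L^{O(\eps)}$. Split $B$ into $O(1)$ pieces, on each of which every $t_i+c_i$ with $\ell_i\ge L^\eps$ lies in a fixed interval $(y_i,2y_i]$. We show that the conditions $u_S\notin\cM_{y_i}$, for $S\in\mathcal U$ and the corresponding $i\in E$, can be inserted one after another with error $O(2^{\ell_0}L^{-A})$, for any fixed $A$. Lemma \ref{lem:sieve} then completes the proof.

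Take such a pair $S,i$, and write $y=y_i$ and $\ell=\log y\gg L^\eps$. Fix all variables other than $u=u_S$, so that $t_i=qu$. The other factors $\Delta$ and the conditions already inserted do not involve $u$. An equation $t_j+c_j=t_{j'}+c_{j'}$ holds either for all $u$ or for at most one, so $u$ runs over $O(1)$ intervals. The factors $1/\log(t_j+1)$ are nonincreasing in $u$ and can be removed by partial summation. What remains is $G(u)\Delta_{c_i}(qu)$, where
\[G(u)=\chi(\bu)f(t_0)\prod_{j\in\cF\setminus E}\rho_{c_j}(t_j).\]

Write $u=u'u''$, where $u'$ is the largest divisor of $u$ composed of primes in $\cP_y$, and set $g(u)=z^{\omega(u')}G(u'')$. Unless $p^2\mid t_0$ for some $p\in\cP_y$, we have $G(u)=g(u)(1+O(L\exp(-\ell^\kappa)))$. The number of tuples in $B$ with such a square factor is $\ll2^{\ell_0}L^{O(1)}\exp(-\ell^\kappa)$. So we may replace $G$ by $g$.

The function $g/L$ is admissible in Lemma \ref{lem:mark}(ii) with $C=2^k$. Each $q$ arises from $O(\tau(q)^C2^{\ell_0}/y)$ choices of the fixed variables. Taking the exponent in that lemma to be $(A+1)/\eps$, we find that the terms with $u\in\cM_y$ contribute $O(2^{\ell_0}L^{-A})$.
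\end{proof}

For the rest of this section we take $z=1$ and put $\delta:=|\cS|-|\cF|-1$. We have $\ell_i\ge\lambda_{\{i\}}$ for $i\ge1$, and $\ell_0\ge\lambda_\emptyset$ in case (P). If $k\ge2$, any one of these lower bounds may be exchanged for $\lambda_\cK$. Thus for $k\ge2$ and each $S\in\cS$, there is a family $\mathcal D_S\subseteq\cS\setminus\{S\}$ of $|\cF|$ sets with
\begin{equation}\label{eq:SDR}
\prod_{i\in\cF}\ell_i\ge\prod_{T\in\mathcal D_S}\lambda_T.
\end{equation}
When $\ell_0$ is given, the largest $\lambda_T$ is $\asymp\ell_0$ and is determined by the others. Summing over the others and then over $\ell_0$, we obtain
\begin{equation}\label{eq:W}
\sum_BW(B)\ll xL^{\delta+\eps},\qquad\sum_B\frac{W(B)}{\lambda_S}\ll xL^{\delta-1+\eps},
\end{equation}
the second bound being for $k\ge2$ and any $S\in\cS$. For $k\ge2$ we also have
\begin{equation}\label{eq:nonsep}
\sum_{\bu\text{ not separated},\ t_0\le x}\chi(\bu)\prod_{i\in\cF}Q_{c_i}(t_i)\ll xL^{\delta-1+O(\eps)}.
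\end{equation}
To see this, delete each $t_i$ for which $t_i+c_i$ repeats the value at an earlier index of $\cF$. This leaves a separated tuple with $j<k$ in place of $k$, and $j\ge1$ except in case (P). The original tuple can be recovered in $O(1)$ ways, and $\delta$ has dropped by at least $1$. So Lemma \ref{lem:sieve} and the first bound in \eqref{eq:W} give \eqref{eq:nonsep}.

We turn to the main term. Put $R_p(v)=\sum_{j=0}^v\rho_{a,p}(j)$, and for real $s>1$ define the absolutely convergent products
\[\fS_s(a):=\prod_p\Big(1-\frac1p\Big)^{2^s}\sum_{v\ge0}\frac{R_p(v)^s}{p^v},\qquad
\fS_s(a,b):=\prod_p\Big(1-\frac1p\Big)^{2^s}\sum_{v\ge0}\frac{\rho_{b,p}(v)R_p(v)^s}{p^v}.\]
The first is positive, and the second is positive exactly when $2\mid a$ or $2\nmid b$. For $k\ge2$, let
\[\fJ_k:=\int\prod_{i=1}^k\Big(\sum_{S\ni i}\alpha_S\Big)^{-1}\prod_{S\ne\emptyset}d\alpha_S,\]
where the integral is over $\alpha_S\ge0$ $(\emptyset\ne S\subseteq\cK)$ with $\sum\alpha_S\le1$. The constants $\fS_k(1)$ and $\fJ_k$ are those found in \cite{DF}.

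\begin{lem}\label{lem:main}
For $k\ge2$, the integral $\fJ_k$ is finite, and
\[\sum_{t_0\le x}\chi(\bu)\prod_{i\in\cF}m_{c_i}(t_i)=\fS\fJ\,xL^\delta+O(xL^{\delta-1+O(\eps)}).\]
Here $(\fS,\fJ)$ equals $(\fS_k(a),\fJ_k)$ in case {\rm(N)}, $(\fS_k(a,b),\fJ_k)$ in case {\rm(P)}, and $(\fS_k(a),(2^k-k-1)\fJ_k)$ in case {\rm(L)}.
\end{lem}
\begin{proof}
Let $\fJ(\eta)$ be the integral of $\prod_{i\in\cF}(\sum_{S\in\cS_i}\alpha_S)^{-1}$ over the part of the simplex $\sum_{S\in\cS}\alpha_S=1$ where all $\alpha_S\ge\eta$, with Lebesgue measure in all coordinates but one. Then $\fJ(0)=\fJ$, where in case (L) we use homogeneity. The inequalities \eqref{eq:SDR} also hold for real variables. Given $S$, take their geometric mean with positive weights, giving weight $1-\eps$ to the one that omits $S$. This bounds the integrand by $\prod_T\alpha_T^{-\theta_T}$, with all $\theta_T<1$ and $\theta_S\le\eps$. Hence $\fJ<\infty$ and $\fJ(\eta)=\fJ+O(\eta^{1-\eps})$.

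Write $\chi(\bu)\prod_i\rho_{c_i}(t_i)=\prod_pF_p(\bu)$. The local factor $F_p$ is bounded and depends only on $\{S:p\mid u_S\}$. It is $1+O(p^{-2})$ if this set is empty, and $1+O(p^{-1})$ if it has one element. M\"obius inversion in each variable gives
\[\prod_pF_p(\bu)=\sum_{\be:\ e_S\mid u_S}\gamma(\be),\qquad\sum_\be\frac{|\gamma(\be)|}{|\be|^{2/3}}<\infty,\qquad|\be|:=\prod_Se_S.\]
The sum $\sum_\be\gamma(\be)/|\be|$ is the product of the mean values of the $F_p$. The mean value of $F_p$ is $(1-1/p)^{|\cS|}\sum F_p(\bu)/t_0$, summed over tuples of powers of $p$. By the bijection above, this is the Euler factor of $\fS$ in cases (N) and (P). Case (L) gives the same value as (N), where $F_p$ does not depend on $u_\emptyset$. It therefore suffices to prove that
\begin{equation}\label{eq:e}
\sum_{t_0\le x,\ e_S\mid u_S}\ \prod_{i\in\cF}\frac1{\log(t_i+1)}=\frac{xL^\delta}{|\be|}\Big(\fJ+O\big(|\be|^{1/3}L^{-1+O(\eps)}\big)\Big).
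\end{equation}

The sum has $O(xL^{|\cS|-1}/|\be|)$ terms, so \eqref{eq:e} is trivial if $|\be|>L^{3k+6}$. Otherwise put $X=x/|\be|$ and $u_S=e_Sv_S$. Attach to $\mathbf v$ the unit cube $v_S+1\le\xi_S<v_S+2$, and sort the $\mathbf v$ into boxes. On this cube,
\[\frac1{\log(t_i+1)}=\Big(\sum_{S\in\cS_i}\log\xi_S\Big)^{-1}+O\Big(\frac{\log L}{\ell_i^2}\Big).\]
The cubes with $\prod v_S\le X$ cover the region $\xi_S\ge2$, $\prod\xi_S\le X$. Those not contained in this region satisfy $X\prod(1+2/v_S)^{-1}<\prod v_S\le X$, so they form a proportion $O(\sum_S2^{-\lambda_S})$ of any box. By the second bound in \eqref{eq:W}, we may replace the sum in \eqref{eq:e} by the integral over the region, with error $O(XL^{\delta-1+O(\eps)})$. The substitution $\xi_S=e^{t\alpha_S}$ turns that integral into
\[\int_0^{\log X}e^tt^\delta\,\fJ\Big(\frac{\log2}t\Big)\,dt=XL^\delta\big(\fJ+O(L^{-1+\eps})\big).\qedhere\]
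\end{proof}

We can now prove the two conjectures, with an error term.

\begin{thm}\label{thm:int}
Fix $a,b\in\Z\setminus\{0\}$, an integer $k\ge2$, and $\eps>0$, and put $\mu=2^k-k-1$. Then for all large $x$,
\begin{align*}
\frac1{\pi(x)}\sum_{b<p\le x}\omega_a^*(p-b)^k&=\fS_k(a,b)\fJ_k(\log x)^\mu+O\big((\log x)^{\mu-1+\eps}\big),\\
\frac1x\sum_{n\le x}\omega_a^*(n)^k&=\fS_k(a)\fJ_k(\log x)^\mu+O\big((\log x)^{\mu-1+\eps}\big),\\
\frac{N_k(x)}x&=\mu\,\fS_k(a)\fJ_k(\log x)^{\mu-1}+O\big((\log x)^{\mu-2+\eps}\big).
\end{align*}
\end{thm}
\begin{proof}
Call a quantity \emph{small} if it is $O(xL^{\delta-1+O(\eps)})$. Substituting $P=m+\Delta$ expresses \eqref{eq:sum} as $\sum_{E\subseteq\cF}\Sigma_E$, where $\Sigma_E$ has the factors $\Delta$ at the indices in $E$. Lemma \ref{lem:main} evaluates $\Sigma_\emptyset$. Since $\eps$ is arbitrary and $\pi(x)=(1+O(1/L))x/L$, it suffices to show that the remaining terms have a small sum.

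Suppose that two distinct sets $S,T$ are free for $E$. We have $(\lambda_S\lambda_T)^{-1/2}\le\lambda_S^{-1}+\lambda_T^{-1}$, so Proposition \ref{prop:free}, \eqref{eq:W} and \eqref{eq:nonsep} show that $\Sigma_E$ is small. Such sets exist in each of the following cases.
\begin{itemize}
\item If $E=\{i\}\subseteq\cK$, take $\{i\}$ and $\cK$.
\item If $E\subseteq\cK$ contains two indices $i,j$, take $\{i\}$ and $\{j\}$.
\item If $0\in E$ and $|E\cap\cK|\le1$, take $\emptyset$ and $\{j\}$ with $j\in\cK\setminus E$.
\end{itemize}
This settles (N) and (L).

In case (P), the sets $E$ with $0\in E$ and $|E\cap\cK|\ge2$ remain, and we handle them together by positivity. Their total is $\sum_{n\le x}\Delta_b(n)\cR(n)$, where
\[\cR:=(\omega_a^*)^k-(\omega^\sharp)^k-k(\omega^\sharp)^{k-1}(\omega_a^*-\omega^\sharp).\]
The sum $\sum_{n\le x}m_b(n)\cR(n)$ is the total of the $\Sigma_E$ in the second case above, so it is small. By convexity $\cR\ge0$, whence
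\[0\le\sum_{n\le x}P_b(n)\cR(n)\le V\sum_{n\le x}\Lambda_Z(n+b)\cR(n)+x^{o(1)}.\]

Expanding $\cR$ and grouping the terms by $q=[t_1,\dots,t_k]$, we have $\cR(n)=\sum_{q\mid n}\varrho(q)$ with $\varrho(q)\ll\tau(q)^k$. We claim that $\Lambda_Z(n+b)$ may be replaced by $\rho_b(n)$ with a small error. For $q\le x\exp(-L^\eps)$, this is Lemma \ref{lem:rough}. For larger $q$ we have $\lambda_\emptyset\ll L^\eps$, and
\[V|\Lambda_Z(n+b)-\rho_b(n)|\ll L^\eps Q_b(n).\]
So these terms are small by Lemma \ref{lem:sieve}, \eqref{eq:W} and \eqref{eq:nonsep}. Finally, using $\cR\ge0$ once more, we have
\[0\le V\sum_{n\le x}\rho_b(n)\cR(n)\ll L^\eps\sum_{n\le x}m_b(n)\cR(n),\]
which is small.
\end{proof}

For $k=2$, the simplex integral of case (L) gives
\[\fJ_2=\iint_{\substack{\alpha_1,\alpha_2\ge0\\ \alpha_1+\alpha_2\le1}}\frac{d\alpha_1\,d\alpha_2}{(1-\alpha_1)(1-\alpha_2)}=\int_0^1\frac{-\log\alpha}{1-\alpha}\,d\alpha=\zeta(2).\]
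Summing the series in the Euler factors, we obtain the following sharpening of \eqref{eq:Fan}, together with both parts of \cite[Conjecture 4.1]{Fan}.

\begin{cor}\label{cor:two}
The left side of \eqref{eq:Fan} equals $c_2(a,b)\log x+O((\log x)^\eps)$, where
\[c_2(a,b)=\zeta(2)\prod_{p\mid a}\Big(1-\frac1p\Big)\prod_{p\mid b,\ p\nmid a}\frac{(p-2)^2}{p(p-1)}\prod_{p\nmid ab}\Big(1+\frac4{p(p-1)}\Big).\]
For $a=1$ and $C_2=\zeta(2)^2\zeta(3)/\zeta(6)$, we also have
\[M_2(x)=C_2\log x+O((\log x)^\eps),\qquad N_2(x)=C_2x+O(x(\log x)^{-1+\eps}).\]
\end{cor}

\section{Moments of real order}\label{S:real}
Fix a real $s>1$, and put $\beta:=(2^s-s-1)/s>0$. In this section, $\E_x$ denotes the average over all $n\le x$ in case (N), and over the $n\le x$ with $n+b$ prime in case (P). We write $\|g\|_s=(\E_x|g|^s)^{1/s}$. In both cases, \eqref{eq:Pol} gives
\begin{equation}\label{eq:mean}
\E_xh\ll\exp\bigg(\sum_{p\le x}\frac{h(p)-1}p\bigg)
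\end{equation}
for multiplicative $0\le h\le\tau^C$.

We first show that the model is accurate in $L^s$. The weight $f$ allows an even moment to detect the integers that dominate the $s$th moment. A divisor weight is combined with H\"older's inequality for a related purpose in \cite{Gou}.

\begin{prop}\label{prop:Ls}
There is an $\eta=\eta(s)>0$ such that $\|\omega_a^*-\omega^\sharp\|_s\ll L^{\beta-\eta}$.
\end{prop}
\begin{proof}
For $H=1,2,4,\dots$, let $D_H(n)$ be the sum of $\Delta_a(t)$ over the $t\mid n$ with $H/2<\log(t+1)\le H$. In case (P), omit any term with $t+a=n+b$. Then
\[\omega_a^*(n)-\omega^\sharp(n)=\sum_{H\le4L}D_H(n)+O(1)\qquad(n\le x).\]
Let $k$ be the least even integer with $k\ge s$, and take $z=2^{s-k}$ in the weight $f$.

Expand $\E_x(fD_H^k)$, and consider the terms in which $t_1,\dots,t_k$ take exactly $j$ distinct values. After deleting repetitions, we bound these by Lemma \ref{lem:sieve} with $j$ in place of $k$. The boxes that occur have $\ell_i\asymp H$ for $i\ge1$, and $\lambda_S\ll H$ for $S\ne\emptyset$. Those with $2^{\ell_0}\le\sqrt x$ are negligible. For the others, fix $\ell_0$. The largest $\lambda_S$ is $\gg H$, is determined by the rest, and contributes a factor $O(H^{z-1})$. Each of the other $2^j-1$ is $O(H)$ and contributes $O(H^z)$ on summation. So these terms contribute
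\begin{equation}\label{eq:j}
\ll L^{O(\eps)}H^{z2^j-j-1}.
\end{equation}

For $j=k$, the exponent of $H$ is $2^s-k-1$. For $1\le j<k$ it is strictly smaller, because
\[2^s(1-2^{-i})>i\qquad(1\le i\le k-1).\]
When $k=2$, this inequality is the hypothesis $s>1$. When $k\ge4$, it holds at $i=k-1$ since $2^{k-2}-1/2>k-1$, and it follows for smaller $i$ by concavity.

If $H\ge\sqrt L$, we can improve \eqref{eq:j} for $j=k$ by Proposition \ref{prop:free}. In case (P) we first write $P_b=m_b+\Delta_b$. Then either $E=\cK$ and $\{1\}$ is free, or $E=\cK\cup\{0\}$ and $\emptyset$ is free. The extra factor $\lambda_S^{-z/2}$ saves $H^{-z/2}$ in the summation above. Hence there is an $\eta_0=\eta_0(s)>0$ such that
\[\E_x(fD_H^k)\ll L^{O(\eps)}H^{2^s-k-1}\cdot\begin{cases}1&\text{if }H<\sqrt L,\\ L^{-\eta_0}&\text{if }H\ge\sqrt L.\end{cases}\]
By H\"older's inequality,
\[\E_x|D_H|^s\le\big(\E_x(fD_H^k)\big)^{s/k}\big(\E_x2^{s\omega(n,H)}\big)^{1-s/k},\]
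and the last mean is $O(H^{2^s-1})$ by \eqref{eq:mean}. Therefore $\|D_H\|_s\ll L^{O(\eps)}(L^{\beta/2}+L^{\beta-\eta_0/k})$. Summing over the $O(\log L)$ values of $H$, with $\eps$ small, proves the proposition.
\end{proof}

The moments of the model depend on the sizes of the large prime factors of $n$. Let $V_1>V_2>\cdots$ have the Poisson--Dirichlet distribution with parameter $2^s$. Almost surely the $V_j$ are positive and have sum $1$. For $0<T\le\infty$, put
\[\Phi_T:=\int_0^T\prod_{j\ge1}\frac{1+e^{-\sigma V_j}}2\,d\sigma,\qquad\fJ_s^*:=\frac{\E\,\Phi_\infty^s}{\Gamma(2^s)}.\]
We use the following case of a theorem of Elboim and Gorodetsky \cite[Theorem 1.1]{EG}. Let $\alpha\ge0$ be multiplicative, with $\alpha(p)=2^s+O(1/p)$ and $\alpha(p^v)\ll v^s$. Draw $n\le x$ with probability proportional to $\alpha(n)$, and let $p_1\ge p_2\ge\cdots$ be its prime factors, with multiplicity. Then $(\log p_j/L)_{j\ge1}$ converges in distribution to $(V_j)_{j\ge1}$.

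\begin{thm}\label{thm:real}
Fix a real $s>1$ and $a,b\in\Z\setminus\{0\}$ such that $2\mid a$ or $2\nmid b$. Then $0<\fJ_s^*<\infty$, and as $x\to\infty$,
\begin{align*}
\frac1{\pi(x)}\sum_{b<p\le x}\omega_a^*(p-b)^s&\sim\fS_s(a,b)\fJ_s^*(\log x)^{2^s-s-1},\\
\frac1x\sum_{n\le x}\omega_a^*(n)^s&\sim\fS_s(a)\fJ_s^*(\log x)^{2^s-s-1}.
\end{align*}
\end{thm}
\begin{proof}
Let $\fS$ be the relevant Euler product. By Proposition \ref{prop:Ls}, we may replace $\omega_a^*$ by
\[\omega^\sharp(n)=\int_0^\infty\sum_{t\mid n}\frac{\rho_a(t)}{(t+1)^\sigma}\,d\sigma.\]
The integrand is $O(2^{-\sigma})$ for $\sigma\ge2$. For $0<\sigma\le2$ it is $O(h_\sigma(n))$, where $h_\sigma(n):=\sum_{t\mid n}t^{1-\sigma}/\varphi(t)$, and \eqref{eq:mean} gives $\|h_\sigma\|_s\ll\sigma^{-1-\beta}$. Fix $T\ge1$ and cut the integral at $\sigma=T/L$. By Minkowski's inequality,
\begin{equation}\label{eq:trunc}
\|\omega^\sharp\|_s=\frac{1+o(1)}L\|\Psi\|_s+O\big((L/T)^\beta\big),
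\end{equation}
with an implied constant independent of $T$, where
\[\Psi(n):=\int_0^TR(n,\sigma/L)\,d\sigma,\qquad R(n,\sigma):=\sum_{t\mid n}\frac{\rho_a(t)}{t^\sigma}.\]
We claim that
\begin{equation}\label{eq:Psi}
\E_x\Psi^s\sim\frac{\fS\,\E\,\Phi_T^s}{\Gamma(2^s)}L^{2^s-1}.
\end{equation}
Granting this, \eqref{eq:trunc} with $T=1$ shows that $\|\omega^\sharp\|_s\ll L^\beta$. Then \eqref{eq:trunc} for general $T$ shows that $\E\,\Phi_T^s$ is bounded in $T$. The theorem follows on letting $T\to\infty$.

In case (P), we begin the proof of \eqref{eq:Psi} by replacing $P_b$ with $m_b$. Consider a range $y<n+b\le2y$ with $y\ge\sqrt x$, and apply Lemma \ref{lem:mark} with $z=2^s$. Write $n=n'n''$, where $n'$ is the part of $n$ composed of primes in $\cP_y$, and put $g(n)=2^{s\omega(n')}\Psi(n'')^s$. Both $g$ and $\Psi^s$ are $O(h_0^s)$. Every $p\in\cP_y$ has $\log p\le\sqrt L$, so
\[\Psi(n)^s=(1+O(L^{-1/4}))g(n)\]
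whenever $n'$ is square-free and $\omega(n')\le L^{1/4}$. By the usual bounds for moments of $\tau$, the other $n$ contribute $O(yL^{-A})$ for every $A$.

The sum of $g\Delta_b$ over $n\in\cM_y$ is negligible, by the term $q=1$ of Lemma \ref{lem:mark}(ii). By Lemma \ref{lem:mark}(i) and \eqref{eq:Pol}, the sum of $h_0^s(P_b+m_b)$ over $n\notin\cM_y$ is $\ll yL^{2^{s-1}-2+O(\eps)}$. Summing over the dyadic ranges, we find that
\[\sum_{n\le x}P_b(n)\Psi(n)^s=\frac1L\sum_{n\le x}\rho_b(n)\Psi(n)^s+o(xL^{2^s-2}).\]

Now let $\alpha(n)=R(n,0)^s$ in case (N), and $\alpha(n)=\rho_b(n)R(n,0)^s$ in case (P). Note that $R(n,0)=\prod_pR_p(v_p(n))$. So for each fixed value of $v_2(n)$, the weight $\alpha(n)$ is a constant multiple of a multiplicative function of the odd part of $n$, and this function satisfies the hypotheses of the Elboim--Gorodetsky theorem. We may sum over $v_2(n)$ by dominated convergence. Thus the conclusion of that theorem holds for $\alpha$, and the Selberg--Delange method \cite[Chapter II.5]{Ten} gives
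\[\sum_{n\le x}\alpha(n)\sim\frac{\fS}{\Gamma(2^s)}xL^{2^s-1}.\]

It remains to show that $\Psi(n)/R(n,0)$, which lies in $[0,T]$, tends in distribution to $\Phi_T$ when $n$ is drawn with weight $\alpha$. The ratio $R(n,\sigma/L)/R(n,0)$ is a product over $p^v\parallel n$ of factors in $[p^{-v\sigma/L},1]$. For $v=1$, the factor is $(1+p^{-\sigma/L})/2+O(1/p)$. Fix $r\in\N$. With probability $1-o(1)$, the primes $p_1,\dots,p_r$ exceed $L$ and divide $n$ exactly once. In that event, uniformly for $0\le\sigma\le T$,
\[\frac{R(n,\sigma/L)}{R(n,0)}=\prod_{j\le r}\frac{1+p_j^{-\sigma/L}}2+O\bigg(T\Big(1-\sum_{j\le r}\frac{\log p_j}L\Big)+\frac rL\bigg).\]
Since $\sum_jV_j=1$, letting $x\to\infty$ and then $r\to\infty$ gives the required convergence. This proves \eqref{eq:Psi}.
\end{proof}

Comparing Theorems \ref{thm:int} and \ref{thm:real} shows that $\fJ_k^*=\fJ_k$ for every integer $k\ge2$.

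\section{Concluding remarks}
The range $s>1$ in Theorem \ref{thm:real} cannot be enlarged. At $s=1$, the exponent $2^s-s-1$ vanishes, whereas both moments have order $\log\log x$ (see \cite[Theorem 2.2]{Fan}). For $0<s<1$, the exponent is negative, whereas both moments are bounded away from zero. Indeed, the parity condition and Dirichlet's theorem provide a prime $p_0>a$ with $(p_0-a,b)=1$, and $p_0-a$ divides a positive proportion of the integers and of the shifted primes $p-b$.

Corollary \ref{cor:two} also verifies the hypothesis of \cite[Proposition 4.1]{Fan}. It therefore yields another formula conjectured in \cite{FP}, namely
\[\sum_{[p_1-1,p_2-1]\le x}\frac1{[p_1-1,p_2-1]}-M_2(x)\longrightarrow(1-\gamma)C_2,\]
where $\gamma$ is Euler's constant.

Finally, we expect that the factor $(\log x)^\eps$ in Theorem \ref{thm:int} can be replaced by a power of $\log\log x$, and that the tuples with a bounded coordinate $u_S$ produce secondary terms of that size. We have not proved either statement.

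\end{document}
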